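\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Nash Flows Over Time with Spillback Are Universal and Chaotic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If roads can store arbitrarily long queues, a dynamic equilibrium with constant inflow always settles into a steady state, which is described by a linear program. Sering and Vargas Koch added spillback and kinematic waves to this model and asked for a characterization of the long-term behavior. We show that with spillback the equilibria can reproduce every continuous piecewise affine dynamical system on a cube. Given such a system, we construct an acyclic network with one source, one sink and constant inflow in which the flow volumes reaching the sink in consecutive unit intervals follow a prescribed orbit exactly, in every equilibrium. Consequently, travel times can be bounded and chaotic, the long-run throughput need not exist, and it is undecidable whether travel times stay bounded. Even when the throughput exists, no algorithm approximates it within any constant factor. We also prove that chaos occurs on an open set of networks. All results hold with and without kinematic waves, and for inflow rates far below the minimum cut.
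\end{abstract}

\section{Introduction}

A traffic planner who is given a road network and a constant demand wants to know where the traffic ends up. Do the queues stabilize? How many vehicles per hour does the network deliver? Static traffic assignment presupposes that these questions have answers which can be computed without following the traffic through time. For selfish drivers and queues that occupy no space, this assumption has been justified. Real queues, however, fill roads and block the junctions behind them. We show that once this effect is included, no general method can answer these questions.

\paragraph{Dynamic equilibria.}
Koch and Skutella~\cite{KS} described the equilibria of Vickrey's queuing model, called \emph{Nash flows over time}, by static flows known as thin flows. Cominetti, Correa and Larr\'e~\cite{CCL} used this description to prove existence. Cominetti, Correa and Olver~\cite{CCO} showed that if a constant inflow does not exceed the minimum cut, then all queues are constant after a finite time, and they characterized this steady state by a linear program. Olver, Sering and Vargas Koch~\cite{OSV} extended the result to all constant inflow rates, where queues may grow linearly, and derived that travel times are unique and depend continuously on the data. With tolls a steady state need not be reached in finite time~\cite{RSV}, but below the minimum cut the queues still converge to the set of steady states~\cite{GRV}.

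\paragraph{Spillback.}
Sering and Vargas Koch~\cite{SV} equipped the arcs with storage capacities and kinematic waves and proved that equilibria still exist. They observed that travel times can now be unbounded below the minimum cut, and they left the characterization of the long-term behavior open. The work closest to ours is that of Ziemke, Sering and Nagel~\cite{ZSN}. They gave an instance whose Nash flow oscillates through infinitely many phases without reaching a steady state, and they found similar oscillations in the simulator MATSim. In transportation science, Daganzo~\cite{Dag} argued from the sensitivity of small examples that route choice with physical queues is chaotic in nature, and Jin~\cite{Jin} analyzed periodic oscillations under fixed route choices. These results leave open whether equilibria are always asymptotically periodic, whether they have an average throughput, and whether one can decide if travel times stay bounded.

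\paragraph{Computation by dynamical systems.}
It is classical that piecewise affine maps~\cite{Moore,KCG} and differential equations with piecewise constant right-hand sides~\cite{AMP} can simulate Turing machines. Gamarnik and Katz~\cite{GK1,GK2} used counter machines to prove undecidability for multiclass queueing networks with priorities and for the Skorokhod problem. We use these ideas, as well as the encoding of numbers by the timing of pulses, which is familiar from spiking neurons~\cite{Maass}. The difficulty in our setting is that there are no customer classes, priorities or signals to program with. There is one commodity in an initially empty acyclic network, and every particle takes a quickest path.

\paragraph{Our contribution.}
We prove that every orbit of every continuous piecewise affine self-map of a cube can be read off, exactly and forever, from the outflow of a network with spillback (Theorem~\ref{thm:universal}). The only restriction on the output is that the sink cannot receive more flow than the source has sent. The starting point of the orbit is encoded in the transit times of a few arcs, and all Nash flows of the network have the same travel times.

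This answers the question of~\cite{SV} in the negative: the long-term behavior has no effective characterization. There is a fixed network for which it is undecidable, given the length of a single road, whether travel times stay bounded or the throughput collapses to an $\eps$-fraction of the demand (Corollary~\ref{cor:undecidable}). In other networks the travel times are bounded and chaotic (Corollary~\ref{cor:chaos}), or the long-run throughput does not exist (Corollary~\ref{cor:nolimit}). Chaos does not require finely tuned parameters: on an open set of networks, the durations of successive traffic jams are the iterates of an expanding tent map (Theorem~\ref{thm:robust}).

\paragraph{Outline.}
Section~\ref{sec:relays} explains the mechanism and introduces relay systems, our intermediate model. Section~\ref{sec:model} recalls the spillback model. In Section~\ref{sec:network} we realize relay systems by Nash flows, and in Section~\ref{sec:maps} we simulate piecewise affine maps. Section~\ref{sec:longterm} draws the consequences for the long-term behavior, and Section~\ref{sec:outlook} concludes. Two technical proofs are given in the appendix.

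\section{From Roads to Relays}\label{sec:relays}

\paragraph{Three road elements.}
We index the particles by their arrival time at the sink and record, for each node, when the current particle can reach it. This time is the \emph{label} of the node. First, consider a node whose only incoming road has a queue and discharges at capacity. Its label advances in proportion to the flow drawn from the node, so the node integrates this flow. Second, a full road that discharges at capacity has a constant traversal time. The label of its tail therefore follows the label of its head. Since the full road holds back the traffic at its tail, more flow can be diverted there without changing either label. (A full road competing with an equally quick alternative also underlies the non-uniqueness example in~\cite{SV}.) Third, a road into the sink is unused if the label of its tail is late, and it carries its full capacity if this label is early. It is a valve.

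Together these elements allow one label to open a valve whose flow is drawn from other nodes, which in turn delays their labels. This leads to the following differential equations.

\paragraph{Relay systems.}
Let $H(z)=\{0\}$ for $z<0$, $H(0)=[0,1]$, and $H(z)=\{1\}$ for $z>0$. A \emph{relay system} with $n$ variables and relays $0,\dots,m$, where $m\ge1$, is given by $b\in\R^n$, $A\in\R^{n\times m}$, a map $\pi\colon\{0,\dots,m\}\to\{1,\dots,n\}$, and thresholds $\gamma_0,\dots,\gamma_m\ge0$. A \emph{solution} consists of a Lipschitz function $y$ with $y(0)=0$ and measurable functions $h_0$ and $h=(h_1,\dots,h_m)$ such that almost everywhere
\begin{equation}\label{eq:relay}
y'=b-Ah,\qquad h_j\in H(y_{\pi(j)}-\gamma_j)\quad(j=0,\dots,m).
\end{equation}
Relay $0$ does not act on $y$ and serves as the \emph{output}. The system is \emph{inhibitory} if all entries of $b$ and $A$ are positive. We write $\sgn=2H-1$.

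We will often use two elementary facts about a Lipschitz function $g$. Its derivative vanishes almost everywhere on each level set. Moreover, if $\rho\ge0$ and $g'\le-\rho$ almost everywhere on $\{g>0\}$, then
\begin{equation}\label{eq:barrier}
g(\theta)\le\max\{0,\;g(\theta_0)-\rho(\theta-\theta_0)\}\qquad\text{for }\theta\ge\theta_0.
\end{equation}

\paragraph{Introductory example.}
The following system expands and folds in the manner of R\"ossler's attractor~\cite{Roe}:
\begin{equation}\label{eq:example}
y_1'=-\sgn y_2-\tfrac12\sgn y_3,\qquad
y_2'=\sgn y_1-\tfrac1{11}\bigl(1-H(y_2)\bigr),\qquad
y_3'=3H(y_1-1)-\sgn y_3 .
\end{equation}
It has four relays, which watch $y_1$, $y_1-1$, $y_2$ and $y_3$. Whatever values the relays take, $y_1'$ has the sign of $-y_2$ when $y_2\neq0$, and $y_2'$ has the sign of $y_1$ when $y_1\ne0$, in both cases with speed at least $\frac12$. The variable $y_3$ increases while $y_1>1$. While $y_1<1$ it moves to $0$ and stays there, which forces $\sgn y_3=0$.

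These observations determine the solution from $(-p,0,0)$ for $p\in I:=[0.75,1.02]$. Put $q=\frac65p-1\le0.224$. The solution is the polygon through $(0,-\frac{12}{11}p,0)$ and then through
\[
\begin{array}{ll}
(1+q,0,0) & \text{if } q\le0,\\[2pt]
(1,-\tfrac{10}{11}q,0),\quad (1+\tfrac q2,0,2q),\quad (1,\tfrac q3,\tfrac{8q}3),\quad (1-4q,3q,0) & \text{if } q>0,
\end{array}
\]
where $1-4q>0.1$. It continues through $(0,1-|q|,0)$ and returns to $(-(1-|q|),0,0)$. The return map is thus the tent map
\begin{equation}\label{eq:tent}
p\mapsto 1-\bigl|\tfrac65p-1\bigr|,
\end{equation}
which sends $I$ onto $[0.776,1]$, a subset of the interior of $I$.

\paragraph{Removing signs.}
Our networks realize inhibitory systems, and this is no restriction. Here and below, $O(\delta)$ denotes a quantity bounded by a constant times $\delta$, where the constant depends only on the unperturbed data and $\delta\ge0$ is sufficiently small.

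\begin{lemma}\label{lem:signs}
Every relay system can be extended by $m$ variables $\bar y$ and $m$ relays with threshold $0$ to an inhibitory system, in a way that does not depend on $\gamma$, such that the following holds.
\begin{enumerate}
\item In every solution of the extension, $\bar y\equiv0$ and $(y,h_0,h)$ solves the original system.
\item Suppose that the coefficients, thresholds and initial value of the extension are changed by $O(\delta)$. Then, from a time $O(\delta)$ on, $\bar y$ is constant and $(y,h_0,h)$ satisfies~\eqref{eq:relay} with $b,A,\gamma$ changed by $O(\delta)$. These new data depend only on the perturbed coefficients and thresholds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar h_j\in H(\bar y_j)$, $e=2\cdot\one-h-3\bar h$ and $W=I+\frac1{4m}\one\one^\top$. Define the extension by
\[
y'=b-Ah+L\,\one\one^\top e,\qquad \bar y'=We .
\]
It is inhibitory for large $L$. All entries of $e$ lie in $[-2,2]$, so $|\bar y_j'-e_j|\le\frac12$. If $\bar y_j>0$ then $e_j\le-1$, and if $\bar y_j<0$ then $e_j\ge1$. By~\eqref{eq:barrier} we get $\bar y\equiv0$. As $W$ is invertible, $e=0$, which proves~(i).

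After a perturbation, the same argument brings each $\bar y_j$ to its threshold in time $O(\delta)$ and keeps it there. Then $\bar y'=0$ is a linear system for $\bar h$ with matrix $3W+O(\delta)$. Solving it and substituting into the equation for $y'$ gives~(ii).
\end{proof}

\section{Spillback Model}\label{sec:model}

We use the model of~\cite{SV}. A network is a directed graph with a source $s$, a sink $t$ and a constant inflow rate $r>0$ from time $0$ on. An arc $e$ has a transit time $\tau_e$, an outflow capacity $\nu_e$ (its \emph{capacity}), an inflow capacity $\nu_e^+$, a storage capacity $\sigma_e$ and a gap transit time $\eta_e\ge0$. The case $\eta_e=0$ is spillback without kinematic waves. The model requires $\sigma_e>\nu_e^+\tau_e+\max\{\nu_e^+,\nu_e\}\eta_e$, and arcs leaving $s$ have $\sigma_e=\infty$.

We call a network \emph{plain} if it is acyclic, every node is reachable from $s$, no arc leaves $t$, all transit times are positive, all arcs not leaving $s$ have finite storage, and all inflow capacities exceed $r+\sum_e\nu_e$. In a plain network the inflow capacities never bind, so spillback is caused by full arcs only.

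\paragraph{Feasibility.}
A flow over time has inflow and outflow rates $f_e^+,f_e^-$ that conserve flow at all nodes other than $t$, with supply $r$ at $s$. Their integrals $F_e^+,F_e^-$ vanish for negative times. At time $\theta$, arc $e$ has a \emph{queue} if $F_e^+(\theta-\tau_e)>F_e^-(\theta)$. Its \emph{load} is $F_e^+(\theta)-F_e^-(\theta-\eta_e)$, and it is \emph{full} if the load is at least $\sigma_e$. Put
\[
b_e^-(\theta)=\begin{cases}\nu_e&\text{if $e$ has a queue,}\\ \min\{f_e^+(\theta-\tau_e),\nu_e\}&\text{otherwise,}\end{cases}
\qquad
b_e^+(\theta)=\begin{cases}\min\{f_e^-(\theta-\eta_e),\nu_e^+\}&\text{if $e$ is full,}\\ \nu_e^+&\text{otherwise.}\end{cases}
\]
The arc is \emph{throttled} if $f_e^-<b_e^-$. In an acyclic network, the flow is \emph{feasible} if at all times
\begin{itemize}
\item $f_e^+\le b_e^+$ on every arc;
\item every node $v$ has a factor $c_v\in(0,1]$, which we take maximal, such that $f_e^-=\min\{b_e^-,c_v\nu_e\}$ on all arcs entering $v$;
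\item if an arc entering $v$ is throttled, then $f_e^+=b_e^+$ on some arc leaving $v$.
\end{itemize}

\paragraph{Nash flows over time.}
A particle entering $e$ at time $\theta$ leaves it at $T_e(\theta)=\min\{\xi\ge\theta+\tau_e: F_e^-(\xi)\ge F_e^+(\theta)\}$. The earliest arrival times are $\ell_s(\theta)=\theta$ and $\ell_v(\theta)=\min_{e=uv}T_e(\ell_u(\theta))$, and the arcs attaining the minimum are \emph{active} for $\theta$. A feasible flow is a \emph{Nash flow over time} if for every arc $e=uv$, almost every time at which $f_e^+>0$ has the form $\ell_u(\theta)$ with $e$ active for $\theta$. The \emph{travel time} of particle $\theta$ is $\ell_t(\theta)-\theta$. The \emph{throughput} is the limit, if it exists, of the volume that has reached $t$ by time $\theta$ divided by $\theta$.

We rely on the following results of~\cite[Sections 3--6]{SV}.
\begin{itemize}
\item[(F1)] A Nash flow over time exists.
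\item[(F2)] In a feasible flow the load of $e$ never exceeds $\sigma_e$. If $e$ is full at time $\theta$, it has a queue at time $\theta-\eta_e$.
\item[(F3)] In a Nash flow, $F_e^+(\ell_u(\theta))=F_e^-(\ell_v(\theta))$ for all $e=uv$ and all $\theta$, and these values form a static $s$-$t$-flow of value $r\theta$. The arc is active if and only if $\ell_v\ge\ell_u+\tau_e$. It is called \emph{resetting} if this inequality is strict.
\item[(F4)] For almost all $\theta$, the derivative $x'$ of this static flow vanishes on inactive arcs. On an active arc $e=uv$ we have $\ell_v'\le\rho_e$, with equality if $x_e'>0$. Here $\rho_e=x_e'/(c_v\nu_e)$ if $e$ is resetting, $\rho_e=\max\{\ell_u',x_e'/(c_v\nu_e)\}$ otherwise, and $c_v$ is evaluated at $\ell_v(\theta)$.
\end{itemize}

\paragraph{Time at the sink.}
As in~\cite{GRV}, it is convenient to measure time at the sink. For $\vartheta\ge0$ let $\theta$ be the particle with $\ell_t(\theta)=\ell_t(0)+\vartheta$. For a node $v$ and an arc $e=uv$ put
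\[
\lambda_v(\vartheta)=\ell_v(\theta),\qquad x_e(\vartheta)=F_e^+(\ell_u(\theta)),\qquad
q_e=\lambda_v-\lambda_u-\tau_e,\qquad Q_e=\frac{\sigma_e}{\nu_e}-\eta_e-\tau_e .
\]
Thus $q_e$ is the waiting time if $e$ is active, and it is negative otherwise. The constant $Q_e$ is the waiting time on a full arc that discharges at capacity. The next lemma, proved in the appendix, contains all that we need about Nash flows.

\begin{lemma}\label{lem:equations}
For a Nash flow in a plain network, the functions $\lambda_v$ and $x_e$ are Lipschitz and non-decreasing, $\lambda_t'=1$, and $\lambda_v(0)$ is the distance from $s$ to $v$ with respect to $\tau$. Every node $v\neq s$ always has an entering arc with $q_e\ge0$. Moreover, the following holds, where (E1)--(E4) are meant for almost all $\vartheta$.
\begin{itemize}
\item[(E1)] $x'$ is a static $s$-$t$-flow. Its value $\varphi=r\lambda_s'$ is the rate at which flow reaches $t$ at time $\lambda_t$.
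\item[(E2)] $x_e'\in c_v\nu_e\lambda_v'\,H(q_e)$ for every arc $e=uv$.
\item[(E3)] If $e=uv$ has $q_e\ge0$ and $c_v=1$, then $\lambda_v'\le\max\{\lambda_u',x_e'/\nu_e\}$.
\item[(E4)] $c_u=1$ unless $q_e\ge Q_e$ for some arc $e$ leaving $u$.
\item[(E5)] If $e=uv$ satisfies $x_e'=\nu_e\lambda_v'$ on $[\vartheta_0,\vartheta]$ and $\lambda_u(\vartheta)-\eta_e\ge\lambda_v(\vartheta_0)$, then $q_e(\vartheta)\le Q_e$.
\end{itemize}
\end{lemma}

\section{Nash Flows Over Time and Relay Systems}\label{sec:network}

Multiplying $y,b,A,\gamma$ by the same positive number does not affect the relays. We may therefore assume that an inhibitory system is \emph{normalized}, meaning that
\[
b_i\le\tfrac14\quad(i=1,\dots,n),\qquad \chi_j:=\sum_iA_{ij}\le\tfrac1{8(m+1)}\quad(j=1,\dots,m).
\]

\begin{theorem}\label{thm:realize}
Let $(b,A,\pi)$ be normalized and inhibitory, and let $\eta\ge0$. There are $\beta,r_0>0$ such that for all $r\ge r_0$ and $\chi_0,B>0$ there exist a time $T$ and plain networks $N(\gamma)$, $\gamma\in[0,B]^{m+1}$, with $2n+2m+4$ nodes, inflow rate $r$ and gap transit times $\eta$, that have the following properties.
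\begin{enumerate}
\item The networks differ only in the transit times of $m+1$ arcs, the $j$-th of which is a constant plus $\gamma_j$. They contain an $s$-$t$-path whose capacity can be chosen arbitrarily large.
\item For every Nash flow in $N(\gamma)$ there is a solution of~\eqref{eq:relay} such that, for almost all $\theta$ in its domain, flow reaches the sink at time $T+\theta$ at rate
\begin{equation}\label{eq:rate}
\beta-\sum_iy_i'(\theta)+\chi_0h_0(\theta).
\end{equation}
The domain is $[0,\infty)$ unless, at some $\theta$ in it, $\|y(\theta)\|_\infty>B$ or more than $r(\theta+B)$ units have reached the sink during $[T,T+\theta]$. The labels are determined by $y$ and $h_0$, and the arrival rate before time $T$ does not depend on $\gamma$.
\item If $r$ and all finite arc parameters of $N(\gamma)$ are changed by at most $\delta$, then the first two sentences of (ii) remain true with $b$, $A$, $\gamma$, $y(0)$, $T$ and the rate~\eqref{eq:rate} changed by $O(\delta)$. The new $b,A,\gamma$ depend only on the network.
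\end{enumerate}
\end{theorem}

We first construct the network and then follow an arbitrary Nash flow through time.

\paragraph{Capacities.}
Let $\Pi\in\{0,1\}^{m\times n}$ have its ones in the positions $(j,\pi(j))$ for $j\ge1$, and let $D=\diag(\chi_1,\dots,\chi_m)$. For small $\mu>0$ put $\kappa_i=1+\mu\,|\{j\ge1:\pi(j)=i\}|$, $K=\diag(\kappa)$, and
\begin{equation}\label{eq:matrices}
P=KA(D+\mu\Pi A)^{-1},\qquad M=K-\mu P\Pi,\qquad \omega=M(\one-b).
\end{equation}
Then $PD=MA$. Since $\one^\top KA=\one^\top(D+\mu\Pi A)$, every column of $P$ sums to $1$. Let $P_i\le m$ denote the sum of row $i$. As $\mu\to0$ we have $K,M\to I$, $P\to AD^{-1}$ and $\omega\to\one-b$. Hence we can fix $\mu$ so small that $M$ is invertible and, for all $i$ and all $j\ge1$,
\begin{gather}
\tfrac12\kappa_i<\omega_i,\qquad \omega_i+2\mu P_i<\kappa_i,\qquad \omega_i+\sum_{j\ge1}P_{ij}(2\mu+\chi_j)<\tfrac32\kappa_i,\label{eq:cap1}\\
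(m+1)(2\mu+\chi_j)<\tfrac14,\qquad 2(m+1)\mu<P_{ij}.\label{eq:cap2}
\end{gather}
Define
\[
\beta=\sum_i(\omega_i+b_i)+2\mu(m+1),\qquad C=\sum_i\omega_i+2\mu(m+1)+\sum_{j\ge1}\chi_j .
\]
Choose $r_0>4C$ with $(m+1)/r_0<P_i/\kappa_i$ for all $i$. Given $r\ge r_0$ and $\chi_0$, choose any $R>\max\{r,4(C+\chi_0)\}$.

\paragraph{The network.}
Besides $s$ and $t$ there are nodes $a_i,w_i$ for each variable $i$, and nodes $u_j,v_j$ for each relay $j=0,\dots,m$. \emph{Group} $i$ consists of $a_i$, $w_i$ and all $u_j,v_j$ with $\pi(j)=i$. The arcs are listed in Table~\ref{tab:arcs}. The first five types are the \emph{main} arcs and the others are the \emph{side} arcs. Every arc points forward in the order $s,a,w,u,v,t$, so the graph is acyclic.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
type & arc & capacity & transit time\\
\midrule
entry & $sa_i$ and $su_0$ & $R$ & $1$ and $3$, respectively\\
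follower & $a_iw_i$ & $\kappa_i$ & $1$\\
coupling & $w_iu_j$ for all $i$ and $j\ge1$ & $P_{ij}/(m+1)$ & $1$\\
follower & $u_jv_j$ & $\mu$ & $1$\\
exit & $v_jt$ & $2\mu$ & $1$\\
\midrule
link & $a_{\pi(j)}v_j$ & $2R$ & $\lambda^*_{v_j}-\lambda^*_{a_{\pi(j)}}$\\
drain & $w_it$ & $\omega_i$ & $\lambda^*_t-\lambda^*_{w_i}$\\
valve & $u_jt$ & $\chi_j$ & $\lambda^*_t-\lambda^*_{u_j}+T_2b_{\pi(j)}+\gamma_j$\\
detour & $a_1t$ & $R$ & $G+1$\\
\bottomrule
\end{tabular}
\caption{The arcs of $N(\gamma)$. Only the followers will ever be full. The detour will never be used; it provides the path $s,a_1,t$ of capacity $R$.}\label{tab:arcs}
\end{table}

All inflow capacities equal a number $\Lambda>r+\sum_e\nu_e$. To define the transit times, let $\lambda^\circ_v$ be $0,1,2,3,4,5$ for $v=s,a_i,w_i,u_j,v_j,t$, respectively, and put
\[
\alpha_s=\alpha_{a_i}=\alpha_{u_0}=\frac{(m+1)\mu}r,\qquad \alpha_{w_i}=\frac{\mu P_i}{\kappa_i},\qquad
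\alpha_{u_j}=(m+1)\mu\quad(j\ge1),\qquad \alpha_{v_j}=\alpha_t=1 .
\]
Our choices give
\begin{equation}\label{eq:alpha}
\alpha_s<\alpha_{w_i}\le m\mu<(m+1)\mu<\tfrac12 .
\end{equation}
Set $T_2=(B+1)/\min_ib_i\ge4B+4$. For a large number $T_1$ let
\[
\lambda^*=\lambda^\circ+T_1\alpha,\qquad G=4+T_1+T_2+B,\qquad T=5+T_1+T_2 .
\]
A follower $e=uv$ gets the storage capacity $\sigma_e=\nu_e(\lambda_v^*-\lambda_u^*+\eta)$, so that $Q_e=T_1(\alpha_v-\alpha_u)$. We take $T_1$ so large that $\sigma_e>\Lambda(1+\eta)$ on all followers and
\begin{equation}\label{eq:T1}
T_1\alpha_s>8+\eta,\qquad T_1(\alpha_{u_j}-\alpha_{w_i})>T_2+B+1\quad\text{for all $i$ and all $j\ge1$}.
\end{equation}
Every other arc not leaving $s$ gets a finite storage capacity so large that $Q_e>G$ and $\sigma_e>\Lambda(\tau_e+\eta)$ for all $\gamma\in[0,B]^{m+1}$. The network is plain, and Theorem~\ref{thm:realize}(i) holds.

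\paragraph{Filling the network.}
We prove (ii) and (iii) together, the former being the case $\delta=0$. In a perturbed network each capacity is read with its perturbed value, and $P_{ij}$ is the share of $w_iu_j$ in the total capacity entering $u_j$. Identities between parameters then hold up to $O(\delta)$, and strict inequalities persist. We say that a property holds \emph{soon} if it holds throughout the time interval under consideration, except on an initial piece of length $O(\delta)$.

At first only main arcs are used, and the labels move with velocity $\alpha$. This ends near time $T_1$, when the followers become full and the links and drains become active. The proof is in the appendix.

\begin{lemma}\label{lem:start}
For every Nash flow there is a time $\vartheta_1=T_1+O(\delta)$ such that $\lambda(\vartheta)=\lambda^\circ+\vartheta\alpha+O(\delta)$ on $[0,\vartheta_1]$. Every follower $e=uv$ satisfies $x_e'=\nu_e\lambda_v'$ on $[1,\vartheta_1]$. At time $\vartheta_1$ the exits have $q_e=0$ and the links have $q_e\le0$.
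\end{lemma}

\paragraph{Locking the groups.}
Let $[\vartheta_1,\vartheta_2)$ be the maximal interval on which the following strict inequalities hold.
\begin{itemize}
\item[(R1)] Followers and couplings have $q_e>0$, all arcs other than followers have $q_e<Q_e$, and the detour has $q_e<0$.
\item[(R2)] At times $\vartheta\le T_1+1$, called \emph{early}, all valves have $q_e<0$.
\item[(R3)] At times $\vartheta\ge T_1+1$, all entries, drains and exits have $q_e>0$.
\end{itemize}
They hold at $\vartheta_1$ by Lemma~\ref{lem:start}. The next lemma shows that on this interval the labels of each group move in parallel.

\begin{lemma}\label{lem:lock}
On $[\vartheta_1,\vartheta_2)$, soon all drains have $q_e>0$, all followers have $q_e=Q_e$, and all links have $q_e=0$. The labels have a Lipschitz constant there that does not depend on $\delta$.
\end{lemma}

\begin{proof}
By (R1) and (E4) we have $c_v=1$ at all nodes $w_i$, $v_j$ and $t$. Hence every follower $e=uv$ continues to satisfy $x_e'=\nu_e\lambda_v'$. As $\lambda_v(1)<7$ and $\lambda_u(\vartheta_1)>7+\eta$ by~\eqref{eq:T1}, property (E5) gives $q_e\le Q_e$. If a link $a_iv_j$ has $q_e>0$, then $2R\lambda_{v_j}'=x_e'\le x_{sa_i}'\le R\lambda_{a_i}'$, and so $q_e'\le0$. By~\eqref{eq:barrier}, links have $q_e\le0$ throughout.

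By (E2), valve $j$ carries flow $\chi_jh_j$ with $h_j\in H(q_{u_jt})$. Also by (E2), the flow $X_j$ through a node $u_j$ with $j\ge1$ is split among the entering couplings in the proportions $P_{ij}$. Flow conservation at $v_j$, $u_j$ and $w_i$ therefore reads
\begin{align}
\mu\lambda_{v_j}'+x'_{a_{\pi(j)}v_j}&\in2\mu H(q_{v_jt}),\label{eq:v}\\
X_j&=\mu\lambda_{v_j}'+\chi_jh_j\le2\mu+\chi_jh_j,\label{eq:u}\\
\kappa_i\lambda_{w_i}'&\in\omega_iH(q_{w_it})+\sum_{j\ge1}P_{ij}X_j.\label{eq:w}
\end{align}
The value of $x'$ satisfies $\varphi\le C+\chi_0<R/4$. At early times $\varphi\le C$, so $\lambda_s'<\frac14$. Each of the slacks considered below is $O(\delta)$ at time $\vartheta_1$, and each step applies~\eqref{eq:barrier}.

\emph{Step 1: exits and drains.} If an exit has $q_{v_jt}<0$, then $\lambda_{v_j}'=0$ by~\eqref{eq:v}, and $q_{v_jt}'=1$. So exits have $q_e\ge0$ throughout. At early times all $h_j$ vanish, and~\eqref{eq:cap1} and~\eqref{eq:w} give $\lambda_{w_i}'\le1-\rho$ for a constant $\rho>0$. Together with (R3), this shows that soon all drains have $q_e>0$. From then on, $\frac12<\lambda_{w_i}'<\frac32$ by~\eqref{eq:cap1} and~\eqref{eq:w}.

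\emph{Step 2: the tail of a follower with $q_e<Q_e$ is slow.} Such a tail $u$ has $c_u=1$ by (E4) and (R1). We claim that $\lambda_u'<\frac14$. If $u=u_j$ with $j\ge1$, then $\lambda_u'=(m+1)X_j<\frac14$ by (E2) and~\eqref{eq:cap2}. Otherwise the only arc entering $u$ is an entry, which carries flow less than $R/4$. The claim then follows from (E3) at early times, and from (E2) and (R3) later.

\emph{Step 3: the followers $a_iw_i$.} By Steps 1 and 2, soon the slack $Q_e-q_e$ of $a_iw_i$ decreases at rate at least $\frac14$ whenever it is positive. So it soon vanishes, and then $\lambda_{a_i}'=\lambda_{w_i}'$.

\emph{Step 4: links.} A link $a_iv_j$ with $q_e<0$ carries no flow. If $q_{v_jt}>0$, then~\eqref{eq:v} gives $\lambda_{v_j}'=2$, whereas $\lambda_{a_i}'<\frac32$. If $q_{v_jt}=0$, then the time is early and almost everywhere $\lambda_{v_j}'=1$, whereas $\lambda_{a_i}'\le1-\rho$. In both cases $q_e'\ge\min\{\frac12,\rho\}$. So soon $q_e=0$, and then $\lambda_{v_j}'=\lambda_{a_i}'>\frac12$.

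\emph{Step 5: the followers $u_jv_j$.} By Steps 2 and 4, their slack also soon vanishes.

Finally, $\lambda_s'$, $\lambda_{v_j}'$ and $\lambda_{w_i}'$ are bounded by (E1), \eqref{eq:v} and~\eqref{eq:w}. Almost everywhere, the label of the tail of a follower either has derivative less than $\frac14$ or has the same derivative as the label of the head. This gives the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
By the Lipschitz bound and the strictness of (R1) and (R2) at $\lambda^*$, the length $\vartheta_2-\vartheta_1$ is bounded below independently of $\delta$. Let $Y_i=q_{w_it}$. By Lemma~\ref{lem:lock}, soon every node $v$ of group $i$ satisfies
\begin{equation}\label{eq:locked}
\lambda_v(\vartheta)=\lambda_v^*+(\vartheta-T_1)-Y_i(\vartheta)+O(\delta),
\end{equation}
where the error term is a constant determined by the network. Substituting $\lambda_v'=1-Y_i'$ into~\eqref{eq:u} and~\eqref{eq:w} gives $M(\one-Y')=\omega+PDh$. By~\eqref{eq:matrices} and~\eqref{eq:locked}, this is
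\[
Y'=b-Ah,\qquad h_j\in H\bigl(Y_{\pi(j)}-T_2b_{\pi(j)}-\gamma_j\bigr).
\]
In a perturbed network the coefficients and thresholds change by $O(\delta)$.

Initially $Y=O(\delta)$. As $\gamma\ge0$, no valve opens before time $T_1+T_2-O(\delta)$. Hence $Y(\vartheta)=(\vartheta-T_1)b+O(\delta)$ up to time $T_1+T_2$, and
\[
y(\theta)=Y(T_1+T_2+\theta)-T_2b
\]
solves the relay system with $y(0)=O(\delta)$. By (R3), the arrival rate after time $T_1+1$ is
\[
\varphi=\sum_i\omega_i+2\mu(m+1)+\sum_{j\ge1}\chi_jh_j+\chi_0h_0 .
\]
This is~\eqref{eq:rate}, because $\sum_{j\ge1}\chi_jh_j=\one^\top Ah=\sum_i(b_i-y_i')$.

It remains to show that $\vartheta_2=\infty$ if neither bound in (ii) is violated. Suppose that $\vartheta_2$ is finite. By continuity, \eqref{eq:locked} and the two bounds hold at $\vartheta_2$. We check that (R1)--(R3) hold there as well, omitting the terms $O(\delta)$. Note that $0\le Y_i\le T_2/4+B$.
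\begin{itemize}
\item Followers have $q_e=Q_e>0$. A coupling $w_iu_j$ has $q_e=T_1(\alpha_{u_j}-\alpha_{w_i})+Y_i-Y_{\pi(j)}>1$ by~\eqref{eq:T1}.
\item All nodes $v\neq s$ satisfy $0\le\lambda_t-\lambda_v\le G$. Hence the detour has $q_e<0$, and all arcs other than followers have $q_e<Q_e$.
\item At early times, valve $j$ has $q_e\le(1-T_2)b_{\pi(j)}<0$.
\item The drain and the exits of group $i$ have $q_e=Y_i$. This is at least $b_i$ on $[T_1+1,T_1+T_2]$, and at least $T_2b_i-B\ge1$ later.
\item By (E1), an entry into group $i$ has $q_e(\vartheta)=\int_{T_1}^{\vartheta}(1-\varphi/r)-Y_i(\vartheta)$. While the valves are closed we have $\varphi<r/4$. So $q_e\ge(\vartheta-T_1)/2$ on $[T_1+1,T_1+T_2]$, and $q_e\ge T_2/2-2B\ge2$ later.
\end{itemize}
Thus (R1)--(R3) hold slightly beyond $\vartheta_2$, a contradiction. For $\delta=0$, the labels are determined by Lemma~\ref{lem:start}, \eqref{eq:locked} and $\lambda_s'=\varphi/r$, and before time $T$ they do not depend on $\gamma$.
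\end{proof}

\section{Simulating Piecewise Affine Maps}\label{sec:maps}

A function on $[0,1]^d$ is \emph{piecewise affine} if it is continuous and is affine on each of finitely many polytopes that cover the cube. Every such real-valued function is a maximum of minima of finitely many affine functions~\cite{Ov}. We call it \emph{rational} if these can be chosen with rational coefficients. The following is our main result.

\begin{theorem}\label{thm:universal}
Let $\Phi\colon[0,1]^d\to[0,1]^d$ and $\psi\colon[0,1]^d\to(0,\infty)$ be piecewise affine, and suppose that
\begin{equation}\label{eq:mass}
\sup_{p,\,k}\;\sum_{l<k}\bigl(\psi(\Phi^l(p))-1\bigr)<\infty .
\end{equation}
Let $\eta\ge0$. Then there are a time $T$ and plain networks $N(p)$, $p\in[0,1]^d$, with inflow rate $1$ and gap transit times $\eta$, such that in every Nash flow over time in $N(p)$ and for every $k=0,1,2,\dots$,
\[
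\text{exactly $\psi(\Phi^k(p))$ units of flow reach the sink during $[T+k,\,T+k+1]$.}
\]
The networks differ only in the transit times of $d$ arcs, the $i$-th of which is an affine function of $p_i$. All Nash flows in $N(p)$ have the same earliest arrival times. The minimum cut can be made arbitrarily large. If $\Phi,\psi,\eta$ are rational, then all parameters, including the coefficients of these affine functions, can be chosen rational.
\end{theorem}

Condition~\eqref{eq:mass} is necessary, since only $T+k$ units have entered the network by time $T+k$. It holds in particular if $\psi\le1$. To prove the theorem we write a program for $\Phi$ and let a relay system execute it.

\begin{lemma}\label{lem:program}
Let $\Phi$ and $\psi$ be piecewise affine as above. There are relay data $(b,A,\pi)$, constants $c,B>0$, and thresholds in $[0,B]$ that depend on $p\in[0,1]^d$ and $\zeta\in[0,\min\psi]$, such that the following holds. On every interval $[0,\theta]$, the functions $y$ and $h_0$ of a solution are uniquely determined (the latter almost everywhere), and
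\[
\|y\|_\infty\le B,\qquad \sum_iy_i\equiv0,\qquad \int_k^{k+1}h_0=c\,\bigl(\psi(\Phi^k(p))-\zeta\bigr)\quad\text{for all integers $0\le k\le\theta-1$}.
\]
Only $\gamma_0$ depends on $\zeta$. Only $d$ thresholds depend on $p$, and they equal $p_1,\dots,p_d$.
\end{lemma}

\begin{proof}
We first allow arbitrary initial values, and relays that watch arbitrary affine functions of the variables. The derivative of each variable is an affine function of the relay values. At the end we convert the system to the form~\eqref{eq:relay}.

\emph{The program.} We use registers $z_1,z_2,\dots$ and instructions $z_i:=\max\{g(z),0\}$, where $g$ is affine and does not involve $z_i$. We have $\max\{f,g\}=f+\max\{g-f,0\}$, and similarly for the minimum. Hence there is a finite sequence of instructions that, when $(z_1,\dots,z_d)=p$, writes $\psi(p)$ to a register $z_{\rm out}$, writes $\Phi(p)$ to $d$ further registers, and copies these to $z_1,\dots,z_d$. Every auxiliary register is written before it is read. All values written lie in some interval $[0,Z_0]$ with $Z_0\ge1$. Let $Z$ exceed $Z_0$ and all values of the functions $g$ on the box $0\le z\le Z_0\one$.

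We divide a period of length $\Theta$ into slots of length $2Z$. The first slot is idle. It is followed by an erase slot and a write slot for each instruction, in order, and by one output slot.

\emph{Clocks.} The system $\xi_1'=-\sgn\xi_2$, $\xi_2'=\sgn\xi_1$, started on the square $|\xi_1|+|\xi_2|=\Theta/4$, crosses the axes transversally. So it has a unique solution, which runs around the square with period $\Theta$. With a suitable starting point and threshold, a relay watching $\xi_2$ equals the indicator function of any prescribed proper subinterval of the period, repeated periodically.

For each slot other than the idle one, we use two such clocks to drive a \emph{ramp} variable $S$ with $S(0)=Z$. Its derivative is $-1$ in the first half of the slot, $+1$ in the second half, and $0$ otherwise. Thus $S$ dips from $Z$ to $0$ and back once per period.

\emph{Loading.} All registers start at $0$. For $i\le d$ add a variable $\lambda_i$ with $\lambda_i(0)=-p_i$ and a relay $h\in H(\lambda_i)$, and let $1-h$ be both the derivative of $\lambda_i$ and a summand of $z_i'$. Then $\lambda_i(\theta)=\min\{\theta-p_i,0\}$. So $p_i$ is added to $z_i$ during the very first slot, and nothing is added later.

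\emph{Instructions.} Each slot other than the idle one has one relay, which compares a value with the ramp $S$ of this slot. The derivative of a register is the sum of the contributions below and the loading term. While $z$ is in or near the box, each of these relays is $0$ outside its own slot, by the choice of $Z$. We can therefore argue slot by slot.
\begin{itemize}
\item The erase relay is $h\in H(z_i-S)$, and it contributes $-2h$ to $z_i'$. The difference $z_i-S$ decreases whenever it is positive, so $z_i\le S$ throughout. Moreover, $z_i$ is non-increasing, and it is constant while $z_i<S$. Hence $z_i$ is the minimum of its old value and the lowest value of $S$ so far in the slot. It ends at $0$.
\item The write relay is $h\in H(g(z)-S)$, and it contributes $h/2$ to $z_i'$. Since $g(z)$ is constant during the slot, $h=1$ for a time $2\max\{g(z),0\}$, and $h=0$ at almost all other times. So $z_i$ rises from $0$ to $\max\{g(z),0\}$.
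\item The output relay is $h_0\in H(z_{\rm out}-\zeta-S)$. It equals $1$ for a time $2(z_{\rm out}-\zeta)$ and $0$ at almost all other times.
\end{itemize}
By induction, the variables are uniquely determined, $z$ stays in the box, and each period executes the program once. All variables are bounded uniformly in $p$ and $\zeta$. We rescale time so that the period becomes $1$, which gives $c=2/\Theta$.

\emph{Conversion.} Let $g_j(\theta)$ be the value watched by relay $j$. If $g_j(0)\le0$, put $y_j=g_j-g_j(0)$. Otherwise put $y_j=g_j(0)-g_j$ and replace $h_j$ by $1-h_j$. In both cases put $\gamma_j=|g_j(0)|$. The output relay and the loading relays fall under the first case, and no other $g_j(0)$ depends on $p$ or $\zeta$. Each $y_j'$ is affine in $h_1,\dots,h_m$, so we obtain a system of the form~\eqref{eq:relay}. Every solution of it yields a solution of the system above by integration. Finally, we add one variable, watched by no relay, whose derivative is $-\sum_jy_j'$.
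\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take the system of Lemma~\ref{lem:program}, make it inhibitory by Lemma~\ref{lem:signs}, and normalize it. Its variables still sum to $0$. Theorem~\ref{thm:realize} provides numbers $\beta$ and $r_0$, which do not depend on the thresholds. Choose $r\ge r_0$ with $\zeta:=\beta/r\le\min\psi$, and put $\chi_0=r/c$. The rate~\eqref{eq:rate} is then $\beta+\chi_0h_0$, and its integral over $[k,k+1]$ is $r\,\psi(\Phi^k(p))$.

By Lemma~\ref{lem:program} and~\eqref{eq:mass}, we can choose $B$, independently of $p$, so that neither bound in Theorem~\ref{thm:realize}(ii) is ever violated. Hence~\eqref{eq:rate} holds for all $\theta\ge0$. The labels are unique because $y$ and $h_0$ are. Dividing $r$ and all inflow, outflow and storage capacities by $r$ leaves the labels unchanged and makes the inflow rate $1$. All constructions use only rational operations and choices of sufficiently large or small numbers, which proves the last claim.
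\end{proof}

\section{Long-Term Behavior}\label{sec:longterm}

Throughout this section, $\eta\ge0$ is an arbitrary rational number and the minimum cut can be taken arbitrarily large compared to $r$. In $N(p)$, let $\Delta_k$ be the travel time of the particle that arrives at time $T+k$. By (F3), its departure time equals the volume that has arrived before it. Hence
\begin{equation}\label{eq:travel}
\Delta_k=\Delta_0+\sum_{l<k}\bigl(1-\psi(\Phi^l(p))\bigr),
\end{equation}
and $\Delta_0$ does not depend on $p$. A particle arriving during $[T+k,T+k+1]$ has travel time at most $\Delta_k+1$.

\paragraph{Chaos with bounded travel times.}
The travel times themselves can display any orbit.

\begin{corollary}\label{cor:chaos}
For every piecewise affine $\Phi\colon[0,1]^d\to[0,1]^d$ there are networks $N(p)$ as in Theorem~\ref{thm:universal} in which all Nash flows have bounded travel times and satisfy
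\[
\Delta_k=\Delta_0+\tfrac12\bigl(\Phi^k(p)_1-p_1\bigr)\qquad\text{for all }k.
\]
\end{corollary}

\begin{proof}
Take $\psi(p)=1+\frac12(p_1-\Phi(p)_1)$. The sums in~\eqref{eq:mass} and~\eqref{eq:travel} telescope.
\end{proof}

For example, let $\Phi(p)=1-|2p-1|$. Only one transit time then varies with $p$. For almost every $p$ the travel times $\Delta_k$ are dense in an interval of length $\frac12$. Moreover, some iterate of $\Phi$ maps any given interval onto $[0,1]$. So for every $p$, arbitrarily small changes in the length of this one road change some $\Delta_k$ by at least $\frac15$.

\paragraph{Undecidability.}
A counter machine has finitely many states and finitely many counters with values in $\{0,1,2,\dots\}$. In each step, depending on its state and on which counters are zero, it changes its state and may increment a counter or decrement a non-zero one. There is a fixed machine for which it is undecidable whether it halts when started with counters $(k,0,\dots,0)$~\cite{Minsky}. We let a halted machine repeat its last configuration.

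\begin{corollary}\label{cor:undecidable}
For every rational $\eps\in(0,1)$ there is a fixed plain network with rational data, inflow rate $1$ and one distinguished arc such that no algorithm, given the transit time of this arc as a rational number, can distinguish between the following cases.
\begin{enumerate}
\item In every Nash flow the travel times are bounded and the throughput is $1$.
\item In every Nash flow the travel times grow linearly and the throughput is $\eps$.
\end{enumerate}
In particular, boundedness of travel times is undecidable, and no algorithm approximates the throughput within any constant factor.
\end{corollary}

\begin{proof}
We use a standard encoding, in the spirit of~\cite{Moore,KCG}. If the machine has $J$ states, represent state $i$ and counters $k_1,k_2,\dots$ by the point $(i/J,2^{-k_1},2^{-k_2},\dots)$. The configurations with a given state and a given set of zero counters lie in a box whose factors are $\{i/J\}$, $\{1\}$ or $[0,\frac12]$. These boxes are compact and pairwise disjoint. On each box $U$, one step of the machine is a rational affine map $f_U$, since it halves, doubles or keeps each counter coordinate.

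Define each coordinate of $\Phi(p)$ as the corresponding coordinate of
\[
\max_U\bigl(f_U(p)-L\operatorname{dist}_\infty(p,U)\,\one\bigr),
\]
truncated to $[0,1]$, where the maximum is taken coordinatewise. For a large integer $L$, this rational piecewise affine map agrees with $f_U$ on every box $U$. Let $\psi\colon[0,1]^d\to[\eps,1]$ interpolate linearly in the first coordinate between the value $\eps$ at the halting state and the value $1$ at all other states.

Apply Theorem~\ref{thm:universal} with $p=(1/J,2^{-k},1,\dots,1)$, where $1$ is the initial state. Only one transit time depends on $k$. If the machine never halts, then $\psi(\Phi^l(p))=1$ for all $l$, and~\eqref{eq:travel} gives case~(i). If it halts, then $\psi(\Phi^l(p))=\eps$ for all large $l$, which gives case~(ii).
\end{proof}

\begin{corollary}\label{cor:nolimit}
For every rational $\eps\in(0,1)$ there is a plain network with rational data and inflow rate $1$ in which no Nash flow has a throughput. The average arrival rate over $[0,\theta]$ has limit inferior $\eps$ and limit superior $1$ as $\theta\to\infty$.
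\end{corollary}

\begin{proof}
Take a counter machine that works in rounds, doubles an initially positive counter $k$ times in round $k$, and remembers the parity of $k$ in its state. A doubling takes time proportional to the value of the counter. So at the end of round $k$, this round accounts for a fraction $1-O(2^{-k})$ of all steps. Use the encoding above, with $\psi=\eps$ in odd rounds and $\psi=1$ in even rounds.
\end{proof}

\paragraph{Robust chaos.}
The exact simulations above use exact parameter values. The introductory example shows that chaos does not need them.

\begin{theorem}\label{thm:robust}
For every $\eps\in(0,\frac12)$ there is a plain network with $34$ nodes and gap transit times $\eta$ such that every network obtained from it by a sufficiently small change of $r$ and of all finite arc parameters has the following property. There is a continuous self-map $\Psi$ of a compact interval, with two affine pieces whose slopes are greater than $1.1$ and less than $-1.1$, such that in every Nash flow, after an initial period, the arrival rate alternates forever between being below $\eps r$ and being above $(1-\eps)r$. The durations $t_1,t_2,\dots$ of the low periods satisfy $t_{k+1}=\Psi(t_k)$.
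\end{theorem}

\begin{proof}
Start system~\eqref{eq:example} at $(-0.8,-0.1,0)$, which lies on the solution through $(-p,0,0)$ for $p=0.8+\frac{11}{120}\in I$. Add the output relay $h_0\in H(y_1+\frac12)$. No threshold lies below the initial value of its variable, so a translation gives the form~\eqref{eq:relay} with $n=3$ and $m=4$. Lemma~\ref{lem:signs} gives an inhibitory system with $n=7$ and $m=8$, which we normalize. Apply Theorem~\ref{thm:realize} with $\chi_0=(1-\eps/2)r$ and large $r$ and $B$. The network has $34$ nodes.

The term $\beta-\sum_iy_i'$ is bounded independently of $r$. So for large $r$ and small $\delta$, the arrival rate is less than $\eps r$ if $h_0=0$, greater than $(1-\eps)r$ if $h_0=1$, and always less than $r$. By Theorem~\ref{thm:realize}(iii) and Lemma~\ref{lem:signs}(ii), as long as the variables stay within the bound $B$, every Nash flow follows an $O(\delta)$-perturbation of~\eqref{eq:example} that depends only on the network.

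The sign conditions used to analyze~\eqref{eq:example} hold with a margin, so they survive the perturbation. In particular, $y_3$ reaches its threshold in time $O(\delta)$, and from then on the solution coincides with one through a point with $y_1=-p$, $p\in I$, and $y_2,y_3$ at their thresholds. Such a solution is again a polygon. On each edge its velocity is constant and within $O(\delta)$ of the unperturbed one. (While $y_3$ rests at its threshold, its relay value is determined by $y_3'=0$.)

The same two sequences of edges occur as before, according to whether $y_1$ passes its upper threshold before $y_2$ reaches its threshold. Indeed, the order of all other events is forced by the signs of the velocities and by the margin $1-4q>0.1$. Passing along an edge from one threshold plane to the next is an affine map whose coefficients change by $O(\delta)$. The two sequences give the same result at their common boundary, where the additional edges have length zero.

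Hence the return map is continuous, has two affine pieces with slopes $\pm\frac65+O(\delta)$, and is within $O(\delta)$ of~\eqref{eq:tent}. In particular it maps $I$ into itself, so the solution stays bounded and the description holds forever. The output is $0$ during one interval around each return. The length of this interval is an affine function of $p$ whose coefficients are within $O(\delta)$ of those of $2p-1$. Conjugating the return map by this function gives $\Psi$.
\end{proof}

Since $\Psi$ is expanding on both pieces, it has no attracting periodic orbit, and only countably many of its orbits are eventually periodic.

\section{Conclusion and Outlook}\label{sec:outlook}

If the storage capacities are removed from any of our networks, it becomes an instance of the Koch--Skutella model with inflow below the minimum cut. By~\cite{CCO}, its equilibrium then reaches a steady state with constant travel time. Finite storage alone thus turns a long-term behavior that is described by a linear program into one that can be chaotic and undecidable. In particular, no static model that can be solved by an algorithm predicts the throughput of all networks with spillback, even up to a constant factor.

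Our networks are engineered, and their inflow capacities are much larger than their outflow capacities. It remains open which natural classes of networks have a predictable long-term behavior. Series-parallel networks and networks with $\nu_e^+=\nu_e$ are two candidates. Furthermore, we have shown robustness under perturbations for chaos, but not for undecidability. It would be interesting to determine the complexity of predicting the throughput under the promise that small changes of the data do not affect the answer.

\section{Appendix: Technical Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:equations}]
\emph{Regularity.} The following argument is that of~\cite{SV}, specialized to acyclic networks. We claim that there is an $\eps>0$ such that every arc with a queue has outflow rate at least $\eps$. We use induction on the head $v$ of the arc, in reverse topological order. If the arc is not throttled, its outflow rate is its capacity. Otherwise some arc $e'$ leaving $v$ has inflow rate $b_{e'}^+$. By (F2), this is either $\nu_{e'}^+$ or the outflow rate of $e'$ at a time when it had a queue, so it is bounded below by induction. The total inflow of $v$ is at most $c_v\sum_e\nu_e$. Hence $c_v$ is bounded below, and the claim follows.

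Let $\theta_1<\theta_2$. Arc $e$ has a queue between the times $\max\{T_e(\theta_1),\theta_2+\tau_e\}$ and $T_e(\theta_2)$, and at most $\nu_e^+(\theta_2-\theta_1)$ units leave it during this period. Therefore $0\le T_e(\theta_2)-T_e(\theta_1)\le(1+\nu_e^+/\eps)(\theta_2-\theta_1)$, and all $\ell_v$ are Lipschitz and non-decreasing. By (F3),
\[
r(\theta_2-\theta_1)\le\bigl(\ell_t(\theta_2)-\ell_t(\theta_1)\bigr)\sum_e\nu_e ,
\]
so the inverse of $\ell_t$ is Lipschitz too. Thus $\lambda_v$ and $x_e$ are well defined, Lipschitz and non-decreasing. The static flow $x(0)$ has value $0$ in an acyclic graph, so it vanishes. Hence particle $0$ meets no queue, and $\lambda(0)$ is the vector of distances. Every node $v\ne s$ has an active entering arc by the definition of $\ell_v$.

\emph{(E1)--(E3).} Property (E1) is the derivative of (F3). The conditions in (F4) are homogeneous, so they hold for derivatives with respect to $\vartheta$. They give (E3) directly. They also give $x_e'=0$ if $q_e<0$, and $x_e'\le c_v\nu_e\lambda_v'$ in all cases. If $q_e>0$, the latter is an equality: this is immediate if $x_e'>0$, and otherwise $\lambda_v'\le\rho_e=0$. This proves (E2).

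\emph{(E4) and (E5).} By (F3), the load of $e=uv$ at time $\lambda_u$ equals
\[
F_e^-(\lambda_v)-F_e^-(\lambda_u-\eta_e).
\]
If $c_u<1$, then by maximality some arc entering $u$ is throttled, so $f_e^+=b_e^+$ on some arc $e=uv$. Inflow capacities never bind in a plain network, so $e$ is full. Hence $\sigma_e\le\nu_e(\lambda_v-\lambda_u+\eta_e)$, which means $q_e\ge Q_e$. This proves (E4).

Under the hypothesis of (E5), the function $F_e^-$ has slope $\nu_e$ on $[\lambda_v(\vartheta_0),\lambda_v(\vartheta)]$. If $\lambda_u(\vartheta)-\eta_e$ lies in this interval, the load equals $\nu_e(\lambda_v-\lambda_u+\eta_e)$, which is at most $\sigma_e$ by (F2). Otherwise $\lambda_v-\lambda_u+\eta_e<0$. In both cases $q_e\le Q_e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Each side arc is longer than the paths of main arcs between its endpoints. So $\lambda(0)=\lambda^\circ+O(\delta)$, the main arcs start with $-O(\delta)\le q_e\le0$, and the side arcs start with $q_e<0$. Let $\vartheta_1$ be the first time at which a side arc has $q_e=0$ or some arc has $q_e=Q_e$, or $T_1+1$ if that is earlier. On $[0,\vartheta_1)$ only main arcs carry flow, and $c_v=1$ at all nodes by (E4). We apply~\eqref{eq:barrier} repeatedly on this interval.

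\emph{Step 1: entries and exits have no waiting time.} If an entry $su$ has $q_e>0$, then $R\lambda_u'=x_e'\le r\lambda_s'$, so $q_e'\le0$. As it is the only arc entering $u$, we have $q_e=0$ throughout, and thus $\lambda_{a_i}'=\lambda_{u_0}'=\lambda_s'$. If an exit $v_jt$ has $q_e>0$, then $2\mu=x_e'=x_{u_jv_j}'\le\mu\lambda_{v_j}'$, so $q_e'<0$. Hence exits have $q_e\le0$ throughout.

\emph{Step 2: upper bounds on the velocities.} Where $v_j$ carries flow, its exit has $q_e=0$, so almost everywhere $\lambda_{v_j}'=1$ and the flow is at most $\mu$. Therefore $\lambda_s'\le\alpha_s$. At most $\mu$ units pass through $u_j$, and at most $m\mu$ units pass through $w_i$. By (E3), \eqref{eq:cap2} and~\eqref{eq:alpha}, we get $\lambda_{w_i}'\le m\mu$ and $\lambda_{u_j}'\le\frac12$ for all $i$ and $j$.

\emph{Step 3: exits and the followers $u_jv_j$.} If an exit $v_jt$ has $q_e<0$, then no flow passes through $v_j$, and (E3) gives $\lambda_{v_j}'\le\lambda_{u_j}'\le\frac12$. So soon all exits have $q_e=0$, and $\lambda_{v_j}'=1$. From then on $q_{u_jv_j}'\ge\frac12$. Hence soon $q_{u_jv_j}>0$ and $x_{u_jv_j}'=\mu$. In particular $\lambda_s'=\alpha_s$.

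\emph{Step 4: couplings.} For $j\ge1$, the arcs entering $u_j$ have total capacity $1/(m+1)$, so (E2) now gives $\lambda_{u_j}'\ge(m+1)\mu$. As $\lambda_{w_i}'\le m\mu$, soon all couplings have $q_e>0$. Then $\lambda_{u_j}'=\alpha_{u_j}$ and $x_{w_iu_j}'=\mu P_{ij}$.

\emph{Step 5: the followers $a_iw_i$.} The flow through $w_i$ is now $\mu P_i$, so $\lambda_{w_i}'\ge\alpha_{w_i}>\alpha_s=\lambda_{a_i}'$. Hence soon $q_{a_iw_i}>0$ and $\lambda_{w_i}'=\alpha_{w_i}$.

All velocities are at most $1$, and soon they equal $\alpha$. It follows that $\lambda(\vartheta)=\lambda^\circ+\vartheta\alpha+O(\delta)$ on $[0,\vartheta_1]$. Along $\lambda^\circ+\vartheta\alpha$, the slack $-q_e$ of each link and drain and the slack $Q_e-q_e$ of each follower $e=uv$ equal $(T_1-\vartheta)(\alpha_v-\alpha_u)$, where $u$ and $v$ are the tail and head of the arc and $\alpha_v>\alpha_u$. All other slacks in the definition of $\vartheta_1$ stay positive on $[0,T_1]$. Hence $\vartheta_1=T_1+O(\delta)$. The remaining claims follow from Steps 3 and 5 and from the definition of $\vartheta_1$.
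\end{proof}

\end{document}
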